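\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tW}{\widetilde{\mathcal{W}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\ep}{\varepsilon}

\title{Diffusive logistic equation with sublinear harvesting on a rough coast: boundary dead cores and bifurcation at resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
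We study the equation $-\Delta u=u-u^p$ with the harvesting condition $\partial u/\partial\nu=-\lambda u^q$, $0<q<1<p$, in domains with Lipschitz or fractal boundary. We prove a necessary and sufficient test of Wiener type for the vanishing of positive solutions at a boundary point. On a fractal boundary, if $q$ is small and the harvest is strong, they vanish outside a set of small measure. At resonance, we determine the whole bifurcation diagram, up to constant factors, in terms of the principal Dirichlet eigenfunction. The bifurcation values form an interval, and the threshold $pq=1$ of the smooth theory is replaced by an exponent that depends on the coast. We also construct a planar Lipschitz domain in which there are infinitely many positive solutions for every $\lambda>0$.
\end{abstract}

{\small\textbf{\textit{2020 Mathematics Subject Classification.}} 35J65, 35B32, 35B50, 31B25, 92D40.}

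\section{Introduction}

This paper concerns the positive solutions of the problem
\begin{align}\label{p}
\begin{cases}
-\Delta u=u-u^p & \mbox{in }\Omega,\\
\frac{\partial u}{\partial\nu}=-\lambda u^q & \mbox{on }\pO,
\end{cases}
\end{align}
where $\Omega\subset\mathbb R^N$, $N\ge2$, is a bounded domain, $0<q<1<p$, and $\lambda\ge0$. The function $u$ is the density of fish in a lake, and the boundary condition describes a Cobb--Douglas catch with effort $\lambda$ along the coast \cite{GUU}. Umezu \cite{U1,U2,U3} analyzed \eqref{p} for smooth coasts. Two questions run through his work, both caused by the failure of the Lipschitz condition for $u^q$ at zero. Can the population vanish on the coast? What is the shape of the solution set, in particular near $u=0$, where the problem has no linearization?

We study both questions for coasts that may have corners or be fractal. Our standing assumption is the following.
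\begin{itemize}
\item[(H)] $\Omega$ is an NTA domain \cite{JK}, that is, it satisfies the interior and exterior corkscrew conditions and the Harnack chain condition. For some $d\in[N-1,N)$, the $d$-dimensional Hausdorff measure $\sigma$ on $\pO$ satisfies $\sigma(B(z,r))\asymp r^d$ for $z\in\pO$ and $0<r\le\operatorname{diam}\Omega$.
\end{itemize}
Here $\asymp$ means comparability with constants depending only on $\Omega,p,q$. Lipschitz domains satisfy (H) with $d=N-1$, and the von Koch snowflake does with $d=\log4/\log3$.

A \textit{positive solution} of \eqref{p} is a nonnegative, nonzero $u\in H^1(\Omega)\cap L^\infty(\Omega)$ such that
\begin{align}\label{weak}
\int_\Omega\bigl(\nabla u\nabla\varphi-u\varphi+u^p\varphi\bigr)+\lambda\int_{\pO}u^q\varphi\,d\sigma=0,\qquad\varphi\in H^1(\Omega).
\end{align}
It is continuous on $\overline\Omega$, and $0<u\le1$ in $\Omega$ (Lemma \ref{basic}). We call $\{z\in\pO:u(z)=0\}$ its \textit{boundary dead core}. Let $\beta_\Omega$ be the principal Dirichlet eigenvalue of $-\Delta$, and let $\phi>0$ be its eigenfunction with $\max\phi=1$. When $\beta_\Omega<1$, we write $u_{\cD}$ for the positive solution of $-\Delta u=u-u^p$ with zero boundary values. The case $\beta_\Omega=1$ is called \textit{resonance}. The following is known.

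\setcounter{mtheorem}{-1}
\begin{mtheorem}[Umezu \cite{U1,U2,U3}]\label{t0}
Let $\pO$ be smooth, and let $(N-2)p<N+2$.

{\rm(I)} A positive solution is positive on a subset of $\pO$ of positive measure.

{\rm(II)} If $\beta_\Omega<1$, positive solutions exist for all $\lambda$, are positive on $\overline\Omega$, and tend to $u_{\cD}$ as $\lambda\to\infty$. If $\beta_\Omega>1$, they exist only for bounded $\lambda$, and they bifurcate from zero exactly at $\lambda=0$.

{\rm(III)} Let $\beta_\Omega=1$. For $pq<1$ the picture is that of $\beta_\Omega>1$. For $pq=1$, positive solutions exist only for bounded $\lambda$, and they bifurcate from zero at some $\lambda>0$ but not at $\lambda=0$. For $pq>1$, they exist for all $\lambda$ and do not bifurcate from zero.
\end{mtheorem}

Under (H), both questions are governed by one family of sets. Put
\[
\delta(x)=\operatorname{dist}(x,\pO),\qquad a=d-N+2,\qquad
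E_\Lambda=\{x\in\Omega:\phi(x)^{1-q}>\Lambda\delta(x)^a\}.
\]
For $z\in\pO$ let $\Phi(z,r)=\sup_{\Omega\cap B(z,r)}\phi$ and $\cN(z,r)=r^{N-2}\Phi(z,r)^2$, and define
\begin{align*}
\cE(\Lambda)=\int_{E_\Lambda}\frac{\phi^2}{\delta^2}\,dx,\qquad
\cW(z,\Lambda)=\int_{E_\Lambda}\frac{\phi^2}{\delta^2}\,\frac{dx}{\cN(z,|x-z|)}.
\end{align*}
We say that $z$ is \textit{thin} if $\cW(z,\Lambda)<\infty$ for some $\Lambda$. The \textit{effective harvesting rate} of a positive solution $(\lambda,u)$ is
\[
\Lambda_u=\lambda\|u\|_\infty^{\,q-1}\ \ge\lambda .
\]
Our first result characterizes the points at which the population can vanish.

\begin{theorem}\label{t1}
Assume {\rm(H)}, and let $z\in\pO$.

{\rm(I)} If some positive solution vanishes at $z$, then $z$ is thin.

{\rm(II)} If $z$ is thin, then every positive solution with $\Lambda_u$ large enough vanishes at $z$. Positive solutions with arbitrarily large $\Lambda_u$ exist whenever $\beta_\Omega\le1$.

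{\rm(III)} If $d=N-1$, every positive solution is positive $\sigma$-a.e.\ on $\pO$. If $d>N-1$, there is $q_0=q_0(\Omega)>0$ such that, for $q<q_0$, every positive solution satisfies
\[
\sigma(\{y\in\pO:u(y)>0\})\le C\Lambda_u^{-1/2}.
\]
\end{theorem}

Next we describe the set of positive solutions in $[0,\infty)\times C(\overline\Omega)$. Let $\cC$ be its connected component containing $(0,1)$. We call $\lambda\in[0,\infty]$ a \textit{bifurcation value} if there are positive solutions $(\lambda_n,u_n)$ with $\lambda_n\to\lambda$ and $\|u_n\|_\infty\to0$. Set
\[
\theta=\frac{p-1}{1-q},\qquad L_-=\liminf_{\Lambda\to\infty}\Lambda^\theta\cE(\Lambda),\qquad L_+=\limsup_{\Lambda\to\infty}\Lambda^\theta\cE(\Lambda).
\]

\begin{theorem}\label{t2}
Assume {\rm(H)}.

{\rm(I)} Let $\beta_\Omega=1$. Then $\Lambda_u$ takes every value in $[0,\infty)$ on $\cC$, and \emph{every} positive solution satisfies
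\begin{align}\label{diagram}
\|u\|_\infty^{p-1}\asymp\cE(\Lambda_u),\qquad\lambda^\theta\asymp\Lambda_u^\theta\,\cE(\Lambda_u).
\end{align}
Moreover:
\begin{enumerate}
\item[\rm(i)] Positive solutions exist for all $\lambda>0$ if $L_+=\infty$, and only for bounded $\lambda$ otherwise.
\item[\rm(ii)] The bifurcation values form an interval $[\lambda_-,\lambda_+]\subset[0,\infty]$, and $\lambda_\pm^\theta\asymp L_\pm$.
\item[\rm(iii)] For each $\lambda\in(\lambda_-,\lambda_+)$ there are infinitely many positive solutions.
\end{enumerate}

{\rm(II)} Let $\beta_\Omega<1$. Then positive solutions exist for all $\lambda$, and each of them satisfies $u\ge u_{\cD}$ and $\int_\Omega(u-u_{\cD})\phi\asymp\cE(\lambda)$.

{\rm(III)} Let $\beta_\Omega>1$. Then $\lambda\le C\|u\|_\infty^{1-q}$ for all positive solutions, and $(0,0)\in\overline{\cC}$.
\end{theorem}

For a smooth coast, $\phi\asymp\delta$ and $\cE(\Lambda)\asymp\Lambda^{-1/q}$ for large $\Lambda$. Since $\theta-1/q$ has the sign of $pq-1$, we recover Theorem \ref{t0}(III). The last theorem shows how much of that trichotomy survives. Define
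\begin{align*}
p_*=\sup\Bigl\{t>1:\int_\Omega\phi^{t+1}\,\delta^{-2-a(t-1)/(1-q)}\,dx<\infty\Bigr\}.
\end{align*}

\begin{theorem}\label{t3}
In {\rm(I)} and {\rm(II)}, assume {\rm(H)} and $\beta_\Omega=1$.

{\rm(I)} If $pq=1$ and harmonic measure has a density in $L^{p+1}(\sigma)$, then $0<\lambda_-\le\lambda_+<\infty$. In all other cases with $pq\ge1$, we have $\lambda_-=\infty$.

{\rm(II)} We have $\lambda_+=0$ for $p<p_*$ and $\lambda_+=\infty$ for $p>p_*$. Here $1<p_*\le1/q$, and $p_*<1/q$ whenever $d>N-1$.

{\rm(III)} Let $\frac{3-q}{1+q}<p<\frac1q$. There is a simply connected Lipschitz domain $\Omega\subset\mathbb R^2$, smooth except at one boundary point, such that $\beta_\Omega=1$ and \eqref{p} has infinitely many positive solutions for \emph{every} $\lambda>0$.
\end{theorem}

\begin{rem}
(i) Put $\tau(z,r)=\Phi(z,r)^{1-q}r^{-a}$. By Lemma \ref{lemW} there is $\gamma>0$ such that
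\[
\int_0^1\tau(z,r)^\gamma\,\frac{dr}r<\infty\ \Longrightarrow\ z\mbox{ is thin}\ \Longrightarrow\ \int_0^1\tau(z,r)^{1/q}\,\frac{dr}r<\infty .
\]
In a $C^1$ domain, comparison with cones gives $\Phi(z,r)\ge c_\ep r^{1+\ep}$ for all $\ep>0$, so all positive solutions are positive on $\overline\Omega$. This answers the positivity question raised in \cite{U3}. (For smooth coasts it also follows from $C^{1,\alpha}$ regularity and Hopf's lemma.)

(ii) Let $\Omega$ be a polygon. Near a vertex $z$ of angle $\alpha$ we have $\phi\asymp\delta\,|x-z|^{\pi/\alpha-1}$. Hence the thin points are exactly the vertices with $\alpha<\pi(1-q)$. If $\alpha$ denotes the largest angle, then
\[
p_*=\frac1q\quad\mbox{for }\alpha\le\pi(1+q),\qquad p_*=\frac{\alpha+\pi(1-q)}{\alpha-\pi(1-q)}\quad\mbox{for }\alpha>\pi(1+q).
\]

(iii) Theorem \ref{t3}(III) includes the classical logistic law $p=2$, with $\frac13<q<\frac12$.

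(iv) Since \eqref{diagram} holds up to constants, it gives neither the exact number of solutions nor the exact value of a finite positive $\lambda_\pm$.
\end{rem}

For absorption inside the domain, the validity of the strong maximum principle is decided by the condition of V\'azquez \cite{Va}. For the linear Robin condition $q=1$, positivity on nonsmooth boundaries was studied in \cite{BBC,AEG,BGN}. Under (H), the boundary Harnack inequality of David, Decio, Engelstein, Mayboroda and Michetti \cite{D1} shows that the whole boundary stays active when $q=1$. Theorem \ref{t1} shows that this fails for sublinear absorption. Liu, Tian and Yang \cite{LTY} study boundary vanishing orders of planar harmonic functions under a sublinear Robin condition.

The closest work in method is \cite{D2}. It shows that a linear Robin problem behaves like a Dirichlet problem above a certain scale and like a Neumann problem below it. For prefractal domains it also estimates the loss of flux by a quadratic sum of harmonic measures at that scale. We take this picture from \cite{D2}. For $q<1$, however, the transition scale depends on the solution and on the point, and it is zero on the dead core. The form of $\cW$ is modeled on the tests for minimal thinness in \cite{AE}. Lemma \ref{sing} uses a device from the study of the dimension of harmonic measure \cite{Bo,Az}.

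The plan is the following. Section \ref{s2} locates the transition scale by a stopping time. Section \ref{s3} proves a trace inequality adapted to it, and deduces a two-sided estimate for the boundary values of all positive solutions. Section \ref{s4} iterates local versions of this estimate and proves Theorem \ref{t1}. Sections \ref{s5} and \ref{s6} prove Theorems \ref{t2} and \ref{t3}. The appendix contains the local regularity estimates.

\begin{description}
\item[Notation] $D=\operatorname{diam}\Omega$, $\Omega(z,r)=\Omega\cap B(z,r)$ and $\Gamma(z,r)=\pO\cap B(z,r)$. Centers $z$ lie on $\pO$, and radii are bounded by a fixed multiple of $D$. Positive constants $c,C$ depend only on $\Omega,p,q$, unless indicated. We write $\omega^x$ for harmonic measure, $Hw(x)=\int w\,d\omega^x$, $G$ for the Dirichlet Green function and operator, and $P_t$ for the Dirichlet heat semigroup. Integrals without a measure are Lebesgue integrals over $\Omega$, or over the indicated set.
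\end{description}

\section{Harmonic measure and stopping cubes}\label{s2}

\subsection{Known facts}

There is a bounded trace operator $H^1(\Omega)\to L^2(\sigma)$. Moreover, $\Omega(z,r)$ lies in a uniform subdomain of $\Omega(z,Rr)$, with $R$ and the uniformity constants independent of $z,r$ \cite[Section 2]{D1}. Let $\mu_r=r^{-N}dx+r^{-d}d\sigma$ on $\overline\Omega$. Since $d>N-2$, Jones' extension theorem \cite{Jo} and the Sobolev and trace inequalities in $\mathbb R^N$ \cite{Ma} give $\chi>1$ such that
\begin{align}\label{SP}
\inf_{m\in\mathbb R}\|w-m\|^2_{L^{2\chi}(B(z,r),\mu_r)}\le Cr^{2-N}\int_{\Omega(z,Rr)}|\nabla w|^2,\qquad w\in H^1(\Omega).
\end{align}
If $w$ is supported in $B(z,r)$ and $|\{w\ne0\}|\le\ep r^N$ with $\ep$ small, then \eqref{SP} and H\"older's inequality yield
\begin{align}\label{small}
\int w^2\le C\ep^{1-1/\chi}r^2\int|\nabla w|^2 .
\end{align}
For $r=2D$ the support condition is void. A covering argument based on (H) gives
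\begin{align}\label{layer}
|\Omega(z,r)\cap\{\delta<\ep r\}|\le C\ep^{N-d}r^N .
\end{align}

Given a scale $r$ and $h\ge0$, we call $w\in H^1(\Omega)$ an \textit{$h$-subsolution} in a ball $B$ if $\int\nabla w\nabla\varphi\le hr^{N-2}\int\varphi\,d\mu_r$ for all $0\le\varphi\in H^1(\Omega)$ supported in $B$. This is the weak form of $-\Delta w\le hr^{-2}$, $\partial w/\partial\nu\le hr^{-a}$. The next lemma is of a standard type (cf.\ \cite{D1}); see the appendix.

\begin{lem}\label{moser}
{\rm(i)} If $w$ is an $h$-subsolution in $B(z,2r)$, then
\[
\sup_{\Omega(z,r)}w\le C\Bigl(r^{-N}\int_{\Omega(z,2r)}w_+^2\Bigr)^{1/2}+Ch.
\]

{\rm(ii)} If $w\ge0$, $-w$ is an $h$-subsolution in $B(z,4Rr)$, and $|\{w\ge m\}\cap\Omega(z,r)|\ge\kappa r^N$, then $w+h\ge c_\kappa m$ in $\Omega(z,r)$.

{\rm(iii)} A bounded weak solution of a Neumann problem with bounded interior and boundary data is H\"older continuous on $\overline\Omega$, with norm controlled by these bounds.
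\end{lem}

NTA domains satisfy Hardy's inequality $\int w^2/\delta^2\le C\int|\nabla w|^2$ on $H^1_0(\Omega)$ \cite{An}. They are also intrinsically ultracontractive \cite{Ba}: for each fixed $t>0$, $P_tw\asymp\phi\int w\phi$ for all $w\ge0$. In particular, for bounded $w$,
\begin{align}\label{hopf}
w\ge0,\quad-\Delta w+pw\ge0\quad\Longrightarrow\quad w\ge e^{-p}P_1w\ge c\,\phi\int w\phi .
\end{align}
Together with the maximum principle, it also gives $\phi\asymp\min\{G(\cdot,x_*),1\}$ for a fixed $x_*\in\Omega$. Hence the Carleson estimate, the comparison of the Green function with harmonic measure, the boundary Harnack principle and the resulting estimate of the Martin kernel (\cite[Sections 4, 5]{JK}; see also \cite{Ai,Hi}) take the following form.
\begin{itemize}
\item[(P1)] $\Phi(z,2r)\le C\Phi(z,r)$, and $\phi\ge c_\ep\Phi(z,r)$ on $\Omega(z,r)\cap\{\delta\ge\ep r\}$.
\item[(P2)] $\omega^{x_*}(\Gamma(z,r))\asymp r^{N-2}\Phi(z,r)$.
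\item[(P3)] If $0\le w\le1$ is harmonic in $\Omega(z,2r)$ and vanishes continuously on $\Gamma(z,2r)$, then $w\le C\phi/\Phi(z,r)$ in $\Omega(z,r)$.
\item[(P4)] $\dfrac{d\omega^x}{d\omega^{x_*}}(y)\asymp\dfrac{\phi(x)}{\cN(y,|x-y|)}$.
\end{itemize}
The role of $-\partial\phi/\partial\nu$ is played by the measure $\omega=\beta_\Omega\int\phi(x)\,\omega^x\,dx$. Since $\phi(x)^2\le|x-y|^{2-N}\cN(y,|x-y|)$, (P4) gives $\omega\asymp\omega^{x_*}$. Thus (P2) and (P4) hold with $\omega$ in place of $\omega^{x_*}$. For $w\in H^1(\Omega)\cap C(\overline\Omega)$ we have $w-Hw\in H^1_0(\Omega)$, and therefore
\begin{align}\label{green}
\int w\,d\omega=\beta_\Omega\int\phi\,Hw=\beta_\Omega\int\phi w-\int\nabla\phi\nabla w .
\end{align}

\subsection{Stopping cubes}

Take dyadic cubes on $\pO$ \cite{HK}. These are nested Borel partitions $\cD_n$, $n\ge0$, with $\cD_0=\{\pO\}$. Each $Q\in\cD_n$ has a size $\ell_Q=\ell_n=2Db^n$, where $b\in(0,1)$ is fixed, and $\Gamma(z_Q,c\ell_Q)\subset Q\subset\Gamma(z_Q,\ell_Q)$. We write $P\subset Q$ when $P$ is $Q$ or one of its descendants. Choose a ball $I_Q\subset\Omega(z_Q,\ell_Q)$ whose radius and distance to $\pO$ are comparable to $\ell_Q$. For a large $C_0$, the regions
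\[
V_Q=\Omega(z_Q,C_0\ell_Q)\cap\{\delta>\ell_Q/C_0\}
\]
cover $\Omega$ with bounded overlap, and $V_Q$ contains Harnack chains from $I_Q$ to the balls of the children of $Q$. Set
\[
\phi_Q=\ell_Q^{2-N}\omega(Q),\qquad k_Q=\frac{\omega(Q)}{\sigma(Q)},\qquad e_Q=\phi_Q\,\omega(Q),\qquad\tau_Q=\frac{k_Q}{\phi_Q^q},\qquad\tau_0=\tau_{\pO}.
\]
By (P1) and (P2), each of $\phi_Q,k_Q,e_Q,\tau_Q$ changes by a bounded factor from a cube to its parent or to a nearby cube of the same size. Also
\begin{align}\label{dict}
\phi\asymp\phi_Q\ \mbox{ and }\ \frac{\phi^{1-q}}{\delta^a}\asymp\tau_Q\ \mbox{ on }V_Q,\qquad e_Q\asymp\cN(z_Q,\ell_Q)\asymp\int_{V_Q}\frac{\phi^2}{\delta^2},
\end{align}
and by definition
\begin{align}\label{ek}
e_Q\,\tau_Q^{1/q}=k_Q^{1+1/q}\sigma(Q).
\end{align}

\begin{lem}\label{pack}
There is $\gamma>0$ such that $\cN(z,\ep r)\le C\ep^\gamma\cN(z,r)$ for $\ep\le1$, and for all $Q$ and $\Lambda>0$,
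\begin{align}\label{twoside}
c\min\Bigl\{1,\frac{\tau_Q}\Lambda\Bigr\}^{1/q}e_Q\le\sum_{P\subset Q,\ \tau_P>\Lambda}e_P\le C\min\Bigl\{1,\frac{\tau_Q}\Lambda\Bigr\}^{\gamma}e_Q .
\end{align}
The cubes in this sum cover $\omega$-almost all of $Q$.
\end{lem}

\begin{proof}
Apply Hardy's inequality to $\eta\phi$, where $\eta$ is a cutoff equal to $1$ on $B(z_Q,2C_0\ell_Q)$. Since $\int|\nabla(\eta\phi)|^2=\int(|\nabla\eta|^2+\beta_\Omega\eta^2)\phi^2\le Ce_Q$, we get $\sum_{P\subset Q}e_P\le Ce_Q$. Let $t_j$ be the sum of $e_P$ over the cubes at least $j$ generations below $Q$. The same bound, applied to the cubes exactly $j$ generations below $Q$, gives $t_j\le C(t_j-t_{j+1})$. Thus $t_j/e_Q$ decays geometrically. This gives the estimate for $\cN$. It also gives the upper bound in \eqref{twoside}, because a cube with $\tau_P>\Lambda$ lies at least $c\log(\Lambda/\tau_Q)$ generations below $Q$.

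The remaining claims are trivial if $\tau_Q>\Lambda$, so let $\tau_Q\le\Lambda$. The cubes $P\in\cD_n$ with $\tau_P\le\Lambda$ have total $\omega$-measure at most $\Lambda\,\sigma(\pO)\max_{\cD_n}\phi_P^q$, which tends to $0$ as $n\to\infty$. Hence the maximal cubes $P_i\subset Q$ with $\tau_{P_i}>\Lambda$ satisfy $\sum_i\omega(P_i)=\omega(Q)$. H\"older's inequality gives
\begin{align}\label{jensen}
\sum_ik_{P_i}^{1+1/q}\sigma(P_i)\ge k_Q^{1+1/q}\sigma(Q).
\end{align}
By maximality $\tau_{P_i}\le C\Lambda$, and the lower bound follows from \eqref{ek}.
\end{proof}

Let $\cF_\Lambda$ be the family of maximal cubes with $\tau_Q>\Lambda$. We call them \textit{stopping cubes}.

\begin{lem}\label{lemE}
For $\Lambda\ge0$ we have $\cE(\Lambda)\asymp\cE(2\Lambda)\asymp\sum_{Q\in\cF_\Lambda}e_Q$, and $\cE(\Lambda)\le C(1+\Lambda)^{-\gamma}$. For $\Lambda\ge\tau_0$,
\[
\Lambda^{1/q}\cE(\Lambda)\asymp S(\Lambda):=\sum_{Q\in\cF_\Lambda}k_Q^{1+1/q}\sigma(Q).
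\]
The function $S$ is positive and nondecreasing. It is bounded if and only if $\omega$ has a density in $L^{1+1/q}(\sigma)$.
\end{lem}

\begin{proof}
Put $e(\Lambda)=\sum_{\cF_\Lambda}e_Q$. By Lemma \ref{pack}, $e(\Lambda)\asymp\sum_{\tau_P>\Lambda}e_P\le C(1+\Lambda)^{-\gamma}$. Hence \eqref{dict} gives $c\,e(C\Lambda)\le\cE(\Lambda)\le Ce(c\Lambda)$. If $\Lambda\ge\tau_0$, then $\tau_Q\asymp\Lambda$ on $\cF_\Lambda$, and \eqref{ek} gives $\Lambda^{1/q}e(\Lambda)\asymp S(\Lambda)$. By \eqref{jensen}, $S$ is positive and nondecreasing. Therefore $e(2\Lambda)\asymp e(\Lambda)$ for all $\Lambda$, and $\cE\asymp e$.

If $\omega=k\sigma$, then $S\le\int k^{1+1/q}d\sigma$ by Jensen's inequality. Conversely, let $S$ be bounded. The functions $k_\Lambda=\sum_{\cF_\Lambda}k_Q1_Q$ are then bounded in $L^{1+1/q}(\sigma)$. The cubes of $\cF_\Lambda$ carry $\omega$, and their sizes tend to zero uniformly as $\Lambda\to\infty$. So $k_\Lambda\sigma\to\omega$ weakly, and a weak limit of $k_\Lambda$ is a density of $\omega$.
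\end{proof}

For fixed $z\in\pO$ put $\rho_P=|z_P-z|+\ell_P$ and
\[
\tW(z,\Lambda)=\sum_{\tau_P>\Lambda}\frac{e_P}{\cN(z,\rho_P)} .
\]

\begin{lem}\label{lemW}
The point $z$ is thin if and only if $\tW(z,\Lambda)<\infty$ for some $\Lambda$, and then $\tW(z,\Lambda)\to0$ as $\Lambda\to\infty$. Moreover,
\begin{align}\label{tests}
c\sum_{Q\ni z}\min\Bigl\{1,\frac{\tau_Q}\Lambda\Bigr\}^{1/q}\le\tW(z,\Lambda)\le C\sum_{Q\ni z}\Bigl(\frac{\tau_Q}\Lambda\Bigr)^\gamma .
\end{align}
\end{lem}

\begin{proof}
On $V_P$ we have $|x-z|\asymp\rho_P$. So \eqref{dict} gives $c\,\tW(z,C\Lambda)\le\cW(z,\Lambda)\le C\,\tW(z,c\Lambda)$. The limit follows by dominated convergence.

The cubes $P$ with $\rho_P\asymp\ell_n$ lie in a bounded number of cubes near $z$ of size comparable to $\ell_n$. Applying \eqref{twoside} to these and summing over $n$ gives the upper bound. For the lower bound, divide \eqref{twoside} by $e_Q$ and sum over $Q\ni z$. A given $P$ occurs only when $\ell_Q\ge\rho_P/3$. By the decay of $\cN$, its total weight is at most $C/\cN(z,\rho_P)$.
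\end{proof}

\section{Energy estimates for the boundary values}\label{s3}

In Sections \ref{s3} to \ref{s5}, $(\lambda,u)$ is a positive solution and $s=\|u\|_\infty$.

\begin{lem}\label{basic}
We have $u\in C(\overline\Omega)$, $cs\phi\le u\le s\le1$, and $Hu\le u\le Hu+Gu$.
\end{lem}

\begin{proof}
Testing \eqref{weak} with $(u-1)_+$ gives $u\le1$, so $0\le-\Delta u\le u$. Continuity follows from Lemma \ref{moser}(iii), and the last claim from $u=Hu+G(u-u^p)$. Since $\int\nabla u\nabla\varphi\le\int u\varphi$ for all $\varphi\ge0$, Moser's iteration gives $s\le C\|u\|_{L^2}$. Hence $u\ge cs$ on a set of measure at least $c$, and $\int u\phi\ge cs$. Now apply \eqref{hopf}.
\end{proof}

The next lemma carries an interior lower bound to the coast at the stopping scale.

\begin{lem}\label{neumann}
There is $C_1$ with the following property. If $A>0$, $u\ge A\phi$ on $I_Q$ and $\tau_Q>C_1\lambda A^{q-1}$, then $u\ge cA\phi_Q$ on $\Gamma(z_Q,3\ell_Q)$.
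\end{lem}

\begin{proof}
Let $r=3\ell_Q$, and take $m=cA\phi_Q$ such that $u\ge m$ on $I_Q$. Test \eqref{weak} with $\varphi\min\{1,(m-u)_+/\ep\}$, where $\varphi\ge0$ is bounded, and let $\ep\to0$. This shows that $-\min\{u,m\}$ is an $h$-subsolution with $h=\lambda m^qr^a$. Lemma \ref{moser}(ii) gives $u+h\ge cm$ in $\Omega(z_Q,r)$. Since $h/m\le C\lambda A^{q-1}/\tau_Q\le C/C_1$, the claim follows for large $C_1$.
\end{proof}

For upper bounds we need a trace inequality. It controls an integral with respect to $\omega$ by one with respect to $\sigma$, although these measures may be mutually singular.

\begin{lem}\label{trace}
Let $\Lambda\ge\tau_0$, $\ep>0$ and $0\le w\in H^1(\Omega)\cap C(\overline\Omega)$. Then
\[
\int w\,d\omega\le\ep\Bigl(\int|\nabla w|^2+\Lambda\int w^{q+1}d\sigma\Bigr)+C_\ep\sum_{Q\in\cF_\Lambda,\ w|_Q\not\equiv0}e_Q .
\]
\end{lem}

\begin{proof}
Let $w_P$ be the mean of $w$ on $I_P$. Put $d_P=\|\nabla w\|_{L^2(V_P)}$ and $T_Q=\sum_{P\subset Q}d_P^2$. For a child $P'$ of $P$, Poincar\'e's inequality along a Harnack chain gives $|w_{P'}-w_P|\le C\ell_P^{1-N/2}d_P$. Hence
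\[
|w(y)-w_Q|\le C\sum_{y\in P\subset Q}\ell_P^{1-N/2}d_P,\qquad y\in Q.
\]
Integrate with respect to $\omega$ and to $k_Q\sigma$, and use the Cauchy--Schwarz inequality. We have $\sum_{P\subset Q}\omega(P)^2\ell_P^{2-N}\le Ce_Q$ by Lemma \ref{pack}. We also have $\sum_{P\subset Q}k_Q^2\sigma(P)^2\ell_P^{2-N}\le Ce_Q$, because $\sigma(P)\ell_P^{2-N}\asymp\ell_P^a$. The two measures give $Q$ the same mass, so
\[
\int_Qw\,d\omega\le k_Q\int_Qw\,d\sigma+C(e_QT_Q)^{1/2}.
\]
For $Q\in\cF_\Lambda$ we have $\Lambda\phi_Q^q<k_Q\le C\Lambda\phi_Q^q$. Young's inequality gives $k_Qw\le\ep\Lambda w^{q+1}+C_\ep\Lambda\phi_Q^{q+1}$, and $\Lambda\phi_Q^{q+1}\sigma(Q)\le e_Q$. Now sum over the stopping cubes on which $w\not\equiv0$. The result follows, since $\cF_\Lambda$ carries $\omega$ and $\sum_{\cF_\Lambda}T_Q\le C\int|\nabla w|^2$.
\end{proof}

We apply this lemma to the part of $u$ lying above a multiple of $\phi$. For $A>0$ set
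\begin{align}\label{scale}
U=u/A,\qquad v=(U-\phi)_+,\qquad\Lambda=\lambda A^{q-1}.
\end{align}
Note that $v=U$ on $\pO$. Let $\eta$ be a Lipschitz function. Using $\eta^2v$ in \eqref{weak} and in \eqref{green}, we obtain
\begin{align}\label{cacc}
\int|\nabla(\eta v)|^2+\Lambda\int\eta^2v^{q+1}d\sigma\le\int(|\nabla\eta|^2+\eta^2)v^2+\int\eta^2\phi v+\int\eta^2v\,d\omega .
\end{align}

\begin{prop}\label{flux}
Every positive solution satisfies $\displaystyle\int u\,d\omega\asymp s\,\cE(\Lambda_u)$.
\end{prop}

\begin{proof}
By Lemmas \ref{basic} and \ref{neumann}, $u\ge cs\phi_Q$ on each $Q\in\cF_{C\Lambda_u}$. The lower bound follows from Lemma \ref{lemE}.

For the upper bound, let $O=\{\phi<t\}$. By intrinsic ultracontractivity we can fix $t>0$ so small that
\begin{align}\label{pert}
G(1_O\phi)\le\tfrac14\phi+GP_{1/4}(1_O\phi)\le\tfrac14\phi+C\phi\int_O\phi^2\le\tfrac12\phi .
\end{align}
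Use \eqref{scale} with $A=Ks$, where $K$ is a large constant. Then $\{v>0\}\subset\{\phi<1/K\}\subset O$, and $G(1_{\Omega\setminus O}U)\le(Kt)^{-1}G\phi\le\phi/2$. Since $U\le\phi+v$, Lemma \ref{basic} gives $U\le HU+\phi+Gv$. Thus $v\le HU+Gv$. Multiply by $1_O\phi$ and integrate. By \eqref{green}, \eqref{pert} and the symmetry of $G$,
\[
\int\phi v\le\beta_\Omega^{-1}\int v\,d\omega+\frac12\int\phi v .
\]
For large $K$, \eqref{small} gives $\int v^2\le\frac12\int|\nabla v|^2$. Thus \eqref{cacc} with $\eta=1$ becomes
\[
\int|\nabla v|^2+\Lambda\int v^{q+1}d\sigma\le C\int v\,d\omega .
\]
If $\Lambda\ge\tau_0$, Lemmas \ref{trace} and \ref{lemE} now give $\int v\,d\omega\le C\cE(\Lambda)$. If $\Lambda<\tau_0$, this holds because $v\le1$ and $\cE(\Lambda)\ge c$. Finally, $\Lambda=K^{q-1}\Lambda_u$, so $\cE(\Lambda)\asymp\cE(\Lambda_u)$.
\end{proof}

\section{Boundary behavior of positive solutions}\label{s4}

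\subsection{Necessity of thinness}

Positive boundary values at one scale raise the ratio $u/\phi$ at all smaller scales, and this enlarges the stopping cubes there. If $u(z)=0$, these cubes never reach $z$.

\begin{prop}\label{nec}
If $u(z)=0$, then $z$ is thin.
\end{prop}

\begin{proof}
We have $\lambda>0$, since $u=1$ when $\lambda=0$ (test \eqref{weak} with $1$). Put
\[
A(r)=\int\frac{u(y)\,d\omega(y)}{\cN(z,r+|y-z|)},\qquad0<r\le3D .
\]
This function is nonincreasing, $A(r/2)\le CA(r)$, and $A_0:=A(3D)>0$ by Proposition \ref{flux}. By (P1), $\cN(y,|x-y|)\le C\cN(z,|x-z|+|y-z|)$. So (P4) gives
\[
u(x)\ge Hu(x)\ge c\,\phi(x)A(|x-z|).
\]
Write $A_Q=A(\rho_Q)$. By Lemma \ref{neumann} there is $C_2$ such that
\begin{align}\label{stop}
\tau_Q>C_2\lambda A_Q^{q-1}
\end{align}
implies $u\ge cA_Q\phi_Q$ on $\Gamma(z_Q,3\ell_Q)$. Let $\cF$ be the family of maximal cubes satisfying \eqref{stop}, and let $Q\in\cF$. Since $u(z)=0$, we have $|z-z_Q|\ge3\ell_Q$. In particular $|y-z|\asymp\rho_Q$ on $Q$, and $Q$ has a parent, for which \eqref{stop} fails. Therefore
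\[
\tau_Q\le C\lambda A_Q^{q-1},\qquad e_Q\le\frac C{A_Q}\int_Qu\,d\omega .
\]
Let $\Lambda_0=C_2\lambda A_0^{q-1}$ and $\alpha=\gamma(1-q)$. Every cube $P$ with $\tau_P>\Lambda_0$ satisfies \eqref{stop}. So it lies in some $Q\in\cF$, and $\rho_P\asymp\rho_Q$. By \eqref{twoside},
\[
\tW(z,\Lambda_0)\le C\sum_{Q\in\cF}\Bigl(\frac{A_0}{A_Q}\Bigr)^\alpha\frac{e_Q}{\cN(z,\rho_Q)}\le CA_0^\alpha\int_{\pO\setminus\{z\}}\frac{u(y)\,d\omega(y)}{\cN(z,|y-z|)\,A(|y-z|)^{1+\alpha}} .
\]
Let $J_i$ be the integral of $u(y)/\cN(z,|y-z|)$ with respect to $\omega$ over $\{2^{-i-1}D<|y-z|\le2^{-i}D\}$. On this set $A(|y-z|)\ge c(J_0+\dots+J_i)$. Hence the last integral is at most
\[
C\sum_{i:\,J_i>0}\frac{J_i}{(J_0+\dots+J_i)^{1+\alpha}},
\]
which is finite by comparison with $\int^\infty t^{-1-\alpha}dt$. Lemma \ref{lemW} completes the proof.
\end{proof}

\subsection{Sufficiency of thinness}

\begin{prop}\label{suf}
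There are $c_0,\ep_0>0$, independent of $z$ and $(\lambda,u)$, such that $\tW(z,c_0\Lambda_u)\le\ep_0$ implies $u\le Cs\,\Phi(z,r)$ in $\Omega(z,r)$ for all $r$. In particular, $u(z)=0$.
\end{prop}

\begin{proof}
We choose constants $K,\ep,r_0,M,\ep_0$ in this order, with $K,M$ large and the others small. Let $r_i=2^{-i}r_0$, and write $\Omega_i,\Gamma_i,\Phi_i,\cN_i$ for the objects at $(z,r_i)$. Use \eqref{scale} with $A=KMs$, and put $c_0=(KM)^{q-1}$, so that $\Lambda=c_0\Lambda_u$. It suffices to prove that
\begin{align}\label{ind}
U\le\Phi_i/K\quad\mbox{in }\Omega_i
\end{align}
for all $i$. Since $U\le1/(KM)$, this holds for $i=0,1$ if $M\Phi_1\ge1$. Assume it for all $i\le j$, where $j\ge1$.

\smallskip
\textit{Step 1: boundary values.} A cube with $\tau_P>\Lambda$ and $|z_P-z|\le3\ell_P$ would contribute at least $c$ to $\tW(z,\Lambda)$. For small $\ep_0$ there is no such cube. Hence $\Lambda\ge\tau_0$, and $\rho_Q\le2r_i$ for every $Q\in\cF_\Lambda$ that meets $\Gamma_i$. Set
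\[
g_i=\frac1{\cN_i}\sum_{Q\in\cF_\Lambda,\ Q\cap\Gamma_i\ne\emptyset}e_Q,\qquad y_i=\frac1{r_i^2\cN_i}\int_{\Omega_i}v^2 .
\]
The decay of $\cN$ gives $\sum_ig_i\le C\,\tW(z,\Lambda)\le C\ep_0$.

Use \eqref{cacc} with a cutoff $0\le\eta\le1$ supported in $B(z,r_i)$ and equal to $1$ on $B(z,r_{i+1})$. We have
\[
\int_{\Omega_i}\phi v\le r_i^{-2}\int_{\Omega_i}v^2+Cr_i^4\cN_i .
\]
Apply Lemma \ref{trace} to $w=\eta^2v$, noting that $w^{q+1}\le\eta^2v^{q+1}$ and $|\nabla w|\le|\nabla(\eta v)|+v|\nabla\eta|$. After absorption we obtain
\begin{align}\label{loc}
\int|\nabla(\eta v)|^2+\int_{\Gamma_{i+1}}U\,d\omega\le C\cN_i\,(y_i+r_i^4+g_i),
\end{align}
with $C$ independent of the five constants.

For $i\le j$, \eqref{ind} shows that $\eta v$ vanishes outside $\Omega_i\cap\{\phi<\Phi_i/K\}$. By (P1) and \eqref{layer}, the measure of this set divided by $r_i^N$ tends to zero uniformly as $K\to\infty$. Fix $K$ so large that \eqref{small} and \eqref{loc} give
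\[
y_{i+1}\le\tfrac12(y_i+r_i^4+g_i),\qquad i\le j.
\]
Since $y_0\le C(M\Phi_0)^{-2}$, summing these inequalities and using \eqref{loc} again gives
\begin{align}\label{sumJ}
\sum_{i=1}^j\frac1{\cN_i}\int_{\Gamma_i}U\,d\omega\le C\bigl((M\Phi_0)^{-2}+r_0^4+\ep_0\bigr).
\end{align}

\smallskip
\textit{Step 2: values away from the boundary.} Let $x\in\Omega_j$ with $\delta(x)\ge\ep r_j$. Then $|x-y|\ge c_\ep\max\{r_j,|y-z|\}$ for $y\in\pO$. So (P4) gives
\[
HU(x)\le C_\ep\Phi_j\Bigl(\frac1{M\cN_0}+\sum_{i=1}^j\frac1{\cN_i}\int_{\Gamma_i}U\,d\omega\Bigr).
\]
Next, $G1_{\Omega_i}\le Cr_i^2$. For $N\ge3$ this is clear. For $N=2$, compare with the Green function of the exterior of an exterior corkscrew ball at $(z,r_i)$. It follows that in $\Omega_j$
\[
G1_{\Omega_i\setminus\Omega_{i+1}}\le Cr_i^2\,\frac{\Phi_j}{\Phi_i}\quad(i<j),\qquad G1_{\Omega_j}\le Cr_j^2,\qquad G1_{\Omega\setminus\Omega_0}\le C\frac{\Phi_j}{\Phi_0}.
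\]
Here we used (P3) for $i\le j-2$ and for the last bound, and (P1) for $i=j-1$. With \eqref{ind} this gives $GU(x)\le C\Phi_j\bigl((M\Phi_0)^{-1}+r_0^2\bigr)$. By Lemma \ref{basic} and \eqref{sumJ},
\[
U(x)\le C_\ep\Phi_j\bigl(C_{r_0}M^{-1}+r_0^2+\ep_0\bigr).
\]

\smallskip
\textit{Step 3: conclusion.} Apply Lemma \ref{moser}(i) to $U$ with $r=r_{j+1}$ and $h=r^2\Phi_j/K$. Use Step 2 where $\delta\ge\ep r_j$, and \eqref{ind} and \eqref{layer} elsewhere. We find
\[
\sup_{\Omega_{j+1}}U\le C\Phi_{j+1}\Bigl(\ep^{(N-d)/2}+C_\ep\bigl(C_{r_0}M^{-1}+r_0^2+\ep_0\bigr)\Bigr).
\]
Choosing $\ep,r_0,M,\ep_0$ in turn, independently of $j$, we make the right side at most $\Phi_{j+1}/K$. This proves \eqref{ind} for $i=j+1$.
\end{proof}

\subsection{The size of the dead core}

\begin{lem}\label{sing}
If $d>N-1$, there is $\xi=\xi(\Omega)>0$ such that $\sum_{Q\in\cD_n}k_Q^{1/2}\sigma(Q)\le C\ell_n^\xi$ for all $n$.
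\end{lem}

\begin{proof}
Given $Q$, take a corkscrew point $x$ of $B(z_Q,c\ell_Q)$ and a point $y\in\pO$ nearest to $x$. If $c$ is small, then $y\in Q$. Hopf's barrier for the superharmonic function $\phi$ in $B(x,\delta(x))$ gives $\Phi(y,r)\ge c\,\phi_Q\,r/\ell_Q$ for $r\le\ell_Q$. Now $k_P\asymp\phi_P\ell_P^{-a}$ and $a>1$. So for a fixed large $m$, the cube $P\ni y$ lying $m$ generations below $Q$ satisfies $k_P\ge4k_Q$.

On $Q$, with the probability measure $\sigma/\sigma(Q)$, let $X=k_{P'}/k_Q$ on each cube $P'$ of that generation. Then $\mathbb EX=1$, and $X\ge4$ with probability at least some $c'>0$. Hence
\[
\mathbb E\sqrt X=1-\tfrac12\mathbb E(\sqrt X-1)^2\le1-\tfrac12c' .
\]
Thus the sum in the lemma decreases by a fixed factor every $m$ generations. By concavity it is nonincreasing in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Assertion (I) is Proposition \ref{nec}. The first part of (II) follows from Lemma \ref{lemW} and Proposition \ref{suf}. The second part is contained in Theorem \ref{t2}, whose proof does not use this section.

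For (III), recall that $u>0$ on the cubes of $\cF_{C\Lambda_u}$, which carry $\omega$. If $d=N-1$, then $\sigma$ and $\omega$ have the same null sets by the theorem of David and Jerison \cite{DJ}. Hence $u>0$ $\sigma$-a.e.

Let $d>N-1$, $\lambda>0$ and $u(z)>0$. By Proposition \ref{suf} and the upper bound in \eqref{tests}, some cube $Q\ni z$ satisfies $\tau_Q\ge c\Lambda_u\ell_Q^{aq}$, because $\sum_n\ell_n^{aq\gamma}<\infty$. Since $\tau_Q\asymp k_Q^{1-q}\ell_Q^{-aq}$, this cube has $k_Q^{1-q}\ge c\Lambda_u\ell_Q^{2aq}$. Chebyshev's inequality and Lemma \ref{sing} give
\[
\sigma(\{u>0\})\le C\Lambda_u^{-\frac1{2(1-q)}}\sum_n\ell_n^{\,\xi-\frac{aq}{1-q}} .
\]
The series converges for $q<q_0:=\xi/(a+\xi)$. This proves the estimate for $\Lambda_u\ge1$, and it is trivial for $\Lambda_u<1$.
\end{proof}

\section{The continuum of positive solutions}\label{s5}

Let $X=\{w\in C(\overline\Omega):0\le w\le1\}$. For $\lambda\ge0$ and $w\in X$, let $T(\lambda,w)$ be the weak solution $v$ of
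\[
-\Delta v+pv=(p+1)w-w^p\ \mbox{ in }\Omega,\qquad\frac{\partial v}{\partial\nu}=-\lambda|v|^{q-1}v\ \mbox{ on }\pO .
\]
It is the unique minimizer of a strictly convex functional. The right side of the equation increases from $0$ to $p$ as $w$ increases from $0$ to $1$. By the weak comparison principle, $0\le T\le1$, and $T$ is nondecreasing in $w$ and nonincreasing in $\lambda$. By Lemma \ref{moser}(iii) and uniqueness, $T:[0,\infty)\times X\to X$ is completely continuous. Its nonzero fixed points are the positive solutions of \eqref{p}.

\begin{lem}\label{noncompact}
The component $\cC$ is not compact. Hence $\sup_{\cC}\lambda=\infty$ or $\inf_{\cC}\|u\|_\infty=0$.
\end{lem}

\begin{proof}
The only nonzero fixed point of $T(0,\cdot)$ is $1$. Comparison with constants shows that $T(0,\cdot)$ maps $\{w\in X:w\ge\frac12\}$ into $\{w\in X:w>\frac12\}$. The linear homotopy to the constant map $1$ then shows that this fixed point has index $1$ in $X$ (see \cite{Am} for the index).

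Suppose that $\cC$ is compact. The set of positive solutions is locally compact. So the usual separation lemma gives a bounded, relatively open neighborhood of $\cC$ in $[0,\infty)\times X$, at positive distance from $\{u=0\}$, with no fixed point on its boundary. The index of $T(\lambda,\cdot)$ on its sections is independent of $\lambda$. It equals $1$ at $\lambda=0$ and $0$ for large $\lambda$, a contradiction. The last claim follows from the complete continuity of $T$.
\end{proof}

Testing \eqref{weak} with $\phi$ and using \eqref{green}, we find
\begin{align}\label{balance}
\int u\,d\omega=(\beta_\Omega-1)\int u\phi+\int u^p\phi .
\end{align}

\begin{proof}[Proof of assertion {\rm(I)} of Theorem \ref{t2}]
By Lemma \ref{basic}, $\int u^p\phi\asymp s^p$. So \eqref{balance} and Proposition \ref{flux} give $s^{p-1}\asymp\cE(\Lambda_u)$. Since $\lambda^\theta=\Lambda_u^\theta s^{p-1}$, we obtain \eqref{diagram}. By Lemma \ref{lemE}, $s\to0$ if and only if $\Lambda_u\to\infty$. As $\lambda\le\Lambda_u$, Lemma \ref{noncompact} shows that $\Lambda_u$ is unbounded on $\cC$. It is continuous on $\cC$ and vanishes at $(0,1)$, so it takes every value in $[0,\infty)$.

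Assertion (i) now follows from \eqref{diagram} and the connectedness of $\cC$. The set of bifurcation values is closed and nonempty. Let $\lambda_-$ and $\lambda_+$ be its least and greatest elements. Then \eqref{diagram} gives $\lambda_\pm^\theta\asymp L_\pm$.

Let $\lambda_-<\lambda<\lambda_+$ and $\ep>0$. Choose a positive solution $(\lambda_1,u_1)$ with $\lambda_1<\lambda$ and $\|u_1\|_\infty<\ep$. Then choose a positive solution $(\lambda_2,u_2)$ with $\lambda_2>\lambda$ and $\|u_2\|_\infty$ very small. Testing the difference of the equations with $w=(u_2-u_1)_+$ gives $\int|\nabla w|^2\le\int w^2$. The set $\{w>0\}$ lies in $\{u_1<\|u_2\|_\infty\}$, whose measure is as small as we wish. By \eqref{small}, $w=0$. Hence
\[
u_2\le T(\lambda,u_2)\le T(\lambda,u_1)\le u_1,
\]
and monotone iteration gives a positive solution $(\lambda,u)$ with $u_2\le u\le u_1<\ep$. Since $\ep$ is arbitrary, (ii) and (iii) follow.
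\end{proof}

\begin{proof}[Proof of assertions {\rm(II)} and {\rm(III)} of Theorem \ref{t2}]
Let $\beta_\Omega>1$. Then \eqref{balance} and Proposition \ref{flux} give $\cE(\Lambda_u)\ge c$, so $\Lambda_u\le C$. With Lemma \ref{noncompact} this proves (III).

Let $\beta_\Omega<1$, and write $f(t)=t-t^p$. We have $u_{\cD}\ge c\phi$ by \eqref{hopf}, and $u_{\cD}\le e\,P_1u_{\cD}\le C\phi$ because $-\Delta u_{\cD}\le u_{\cD}$. The strong maximum principle gives $\max u_{\cD}<1$, so $f(u_{\cD})\asymp\phi$.

By Lemma \ref{basic} there is a largest $t\in(0,1]$ with $w:=u-tu_{\cD}\ge0$. Since $f'\ge-p$ on $[0,1]$,
\[
-\Delta w+pw\ge f(tu_{\cD})-tf(u_{\cD})\ge0 .
\]
If $t<1$, the last inequality is strict, and \eqref{hopf} gives $w\ge c'u_{\cD}$ for some $c'>0$. This contradicts the choice of $t$. So $t=1$ and $u\ge u_{\cD}$. In particular $s\asymp1$, and Lemma \ref{noncompact} gives existence for all $\lambda$.

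Test \eqref{weak} with $u_{\cD}$, and the equation of $u_{\cD}$ with $u-Hu$. By \eqref{green} and Proposition \ref{flux},
\[
\int u\,u_{\cD}\bigl(u^{p-1}-u_{\cD}^{p-1}\bigr)=\int f(u_{\cD})\,Hu\asymp\int u\,d\omega\asymp\cE(\lambda).
\]
The integrand on the left lies between $0$ and $C\phi w$. On a fixed ball compactly contained in $\Omega$ it is at least $cw$, hence at least $c\int\phi w$ by \eqref{hopf}. Thus $\int\phi w\asymp\cE(\lambda)$.
\end{proof}

\section{Critical exponents and infinite multiplicity: case $\beta_\Omega=1$}\label{s6}

\begin{proof}[Proof of assertions {\rm(I)} and {\rm(II)} of Theorem \ref{t3}]
By Lemma \ref{lemE}, $\Lambda^\theta\cE(\Lambda)\asymp\Lambda^{\theta-1/q}S(\Lambda)$ for large $\Lambda$. Assertion (I) follows from the properties of $S$ and Theorem \ref{t2}(I).

By Fubini's theorem and \eqref{dict},
\[
\int\phi^{p+1}\delta^{-2-a\theta}=\theta\int_0^\infty\Lambda^{\theta-1}\cE(\Lambda)\,d\Lambda\asymp\sum_Qe_Q\tau_Q^\theta .
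\]
If $p<p_*$, these quantities are finite. Since $\cE$ is nonincreasing, $L_+=0$. If $L_+<\infty$, they are finite for every smaller exponent, so $p\le p_*$. The bounds $c\Lambda^{-1/q}\le\cE(\Lambda)\le C\Lambda^{-\gamma}$ for large $\Lambda$ give $1<p_*\le1/q$.

Let $d>N-1$. Since $\sum_{\cD_n}k_Q\sigma(Q)=\omega(\pO)$, H\"older's inequality, \eqref{ek} and Lemma \ref{sing} give
\[
\sum_{Q\in\cD_n}e_Q\tau_Q^{1/q}\ge c\Bigl(\sum_{Q\in\cD_n}k_Q^{1/2}\sigma(Q)\Bigr)^{-2/q}\ge c\,\ell_n^{-2\xi/q}.
\]
Also $\tau_Q\le C\ell_Q^{-a}$. For $\theta<1/q$ it follows that $\sum_{\cD_n}e_Q\tau_Q^\theta\ge c\,\ell_n^{\,a(1/q-\theta)-2\xi/q}$. So $\sum_Qe_Q\tau_Q^\theta$ diverges when $\theta$ is close to $1/q$, and $p_*<1/q$.
\end{proof}

For the last assertion we build a coast that, near one point, is flat at some scales and has a deep reentrant corner at others.

\begin{proof}[Proof of assertion {\rm(III)} of Theorem \ref{t3}]
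The assumption means $\frac2{1+q}<\theta<\frac1q$. Fix $m_0\in(0,1)$ with $\theta(q+m_0)>2$. Given $1=t_0>t_1>\cdots\to0$, let $m=m_0$ on the intervals $(t_{2n+1},t_{2n})$ and $m=0$ elsewhere in $(0,\infty)$. Define a holomorphic function $F$ in $\{\operatorname{Re}\zeta>0\}$ by
\[
F'(\zeta)=\exp\Bigl(-\int_0^1\frac{m(t)}{t+\zeta}\,dt\Bigr).
\]
Then $|F'|\le1$ and $|\arg F'|\le m_0|\arg\zeta|<m_0\pi/2$. So $F$ is continuous and injective on the closure of the disc $B=\{|\zeta-1|<1\}$. The boundary of $\Omega=F(B)$ is analytic except at $F(0)$. Near that point its tangent makes an angle of at most $(1+m_0)\pi/4$ with the vertical. Hence $\Omega$ is a Lipschitz domain.

Splitting the integral at $t=|\zeta|$ and using $|t+\zeta|\ge\max\{t,|\zeta|\}$, we see that
\[
|F'(\zeta)|\asymp\psi(|\zeta|),\qquad\psi(r):=\exp\Bigl(-\int_r^\infty m(t)\,\frac{dt}t\Bigr).
\]
Let $\rho(\zeta)=1-|\zeta-1|\le|\zeta|$. Conformal invariance of the Green function gives $\phi\circ F\asymp\rho$, and Koebe's theorem gives $\delta\circ F\asymp\rho|F'|$. After a change of variables, the relation $\cE(2\Lambda)\asymp\cE(\Lambda)$ yields
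\[
\cE(\Lambda)\asymp\mathcal A(\Lambda):=\bigl|\{\zeta\in B:\rho(\zeta)^q\,\psi(|\zeta|)<1/\Lambda\}\bigr| .
\]

We choose the numbers $t_n$ inductively. Given $t_{2n}$, write $t=t_{2n+1}$ and $\Lambda_n=t^{-q}(t_{2n}/t)^{m_0}$. The set defining $\mathcal A(\Lambda_n)$ contains $B\cap\{|\zeta|<t\}$. So, with an absolute constant $c$,
\[
\Lambda_n^\theta\mathcal A(\Lambda_n)\ge c\,t_{2n}^{m_0\theta}\,t^{2-\theta(q+m_0)}.
\]
Take $t<t_{2n}/2$ so small that the right side and $\Lambda_n$ both exceed $n$. Next, $\psi(r)\ge\psi(t_{2n+1})$ for $r\ge t_{2n+2}$, and therefore
\[
\mathcal A(\Lambda)\le2\pi\bigl(\Lambda\psi(t_{2n+1})\bigr)^{-1/q}+\pi t_{2n+2}^2 .
\]
Since $\theta<1/q$, we can choose first $\Lambda_n'>n$ and then $t_{2n+2}$ so that $(\Lambda_n')^\theta\mathcal A(\Lambda'_n)\le1/(n+1)$. Later choices affect neither bound.

Thus $L_-=0$ and $L_+=\infty$. These relations are preserved when we dilate $\Omega$ so that $\beta_\Omega=1$. Theorem \ref{t2}(I) gives $\lambda_-=0$ and $\lambda_+=\infty$, and infinitely many positive solutions for each $\lambda>0$.
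\end{proof}

\appendix
\section{Local estimates up to the boundary}

\begin{proof}[Proof of Lemma \ref{moser}]
We may assume $h>0$. For $g$ supported in $B(z,2r)$, \eqref{SP} gives
\begin{align}\label{sob}
\|g\|^2_{L^{2\chi}(\mu_r)}\le Cr^{2-N}\int|\nabla g|^2+Cr^{-N}\int g^2 .
\end{align}

(i) Let $\eta$ be a cutoff supported in $B(z,2r)$. Testing with $\eta^2w_+$ and using \eqref{sob} and Young's inequality, we get
\[
\|\eta w_+\|^2_{L^{2\chi}(\mu_r)}\le Cr^{-N}\int_{\Omega(z,2r)}w_+^2+Ch^2.
\]
Put $\bar w=w_++h$, and test with $\eta^2(\bar w^{\,t-1}-h^{t-1})$ for $t\ge2$, truncated at large values if necessary. Since $h\le\bar w$, \eqref{sob} gives
\[
\|\eta\bar w^{\,t/2}\|^2_{L^{2\chi}(\mu_r)}\le Ct^2\int(\eta^2+r^2|\nabla\eta|^2)\,\bar w^{\,t}\,d\mu_r .
\]
Iteration with $t=2\chi^j$, as in \cite[Theorem 8.17]{GT}, proves (i).

(ii) Let $g=\log\frac m{w+h}$. Testing with $\varphi/(w+h)$, where $\varphi\ge0$ is bounded, gives
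\[
\int\nabla g\nabla\varphi+\int|\nabla g|^2\varphi\le r^{N-2}\int\varphi\,d\mu_r .
\]
So $g$ is a $1$-subsolution, and the choice $\varphi=\eta^2$ gives $\int_{\Omega(z,2Rr)}|\nabla g|^2\le Cr^{N-2}$. As $g_+$ vanishes on a subset of $\Omega(z,r)$ of measure at least $\kappa r^N$, \eqref{SP} gives $\int_{\Omega(z,2r)}g_+^2\le C_\kappa r^N$. By (i), $g\le C_\kappa$ in $\Omega(z,r)$.

(iii) Apply (ii) to $\sup w-w$ or to $w-\inf w$, with the extrema taken over $\Omega(z,4Rr)$. One of these functions is at least half the oscillation on half of $\Omega(z,r)$. If the data are bounded by $K$, we obtain
\[
\operatorname*{osc}_{\Omega(z,r)}w\le(1-c)\operatorname*{osc}_{\Omega(z,4Rr)}w+CKr^a .
\]
Iterating and combining with interior estimates gives the H\"older bound.
\end{proof}

\end{document}
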